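\documentclass[a4paper,10pt,twoside]{article}
\usepackage{amsmath,amssymb,theorem}
\title{Operad Cohomology and\\ Finite Dimensional Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {-2.3ex\@plus -1ex \@minus -.2ex}{1ex \@plus .2ex}%
 {\normalfont\bfseries\centering}}
\makeatother
\newcommand{\note}{\textbf}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\Gg}{\mathfrak{g}}
\newcommand{\Ga}{\mathfrak{a}}
\newcommand{\Gb}{\mathfrak{b}}
\newcommand{\Gi}{\mathfrak{i}}
\newcommand{\Gj}{\mathfrak{j}}
\newcommand{\Gm}{\mathfrak{m}}
\newcommand{\Gp}{\mathfrak{p}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Lie}{\mathrm{Lie}}
\DeclareMathOperator{\tr}{tr}
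\DeclareMathOperator{\ad}{ad}
\theoremheaderfont{\scshape}
\theorembodyfont{\itshape}
\theoremstyle{change}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Pp}[Tm]{Proposition}
\newtheorem{Lm}[Tm]{Lemma}
\newtheorem{Cr}[Tm]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{Cv}[Tm]{Convention}
\newtheorem{Df}[Tm]{Definition}
\newtheorem{Ex}[Tm]{Example}
\newtheorem{Rm}[Tm]{Remark}
\newenvironment{Pf}{\noindent{\scshape Proof}\ }{\hspace*{\fill}{\scshape QED}\par\medskip}
\begin{document}
\maketitle

\section{Introduction}

\subsection{Abstract}
Let $Q$ be the operad of associative, commutative or Lie algebras, and let
$Q_\infty\to P$ be a map to an arbitrary dg operad of finite type without
constants, in characteristic 0. We show that every non-zero class in the
operad cohomology $H_Q(P)$ stays non-zero in the deformation complex of some
finite dimensional dg $P$-algebra. Hence a formal deformation of the operad
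map is trivial as soon as it is trivial on each algebra separately. If $P$ is
1-reduced and the map is faithful on binary operations, the individual
algebras determine its homotopy class. The result on cohomology is false for
general Koszul operads $Q$. The main new ingredient is a nilpotent commutative
algebra that has an idempotent up to any prescribed finite order.

\subsection{Motivation}
Van der Laan \cite{vdL} attaches to an operad map $Q\to P$ a dg Lie algebra
that controls its deformations, and identifies its cohomology $H_Q(P)$ with
Markl's cotangent cohomology. For $P=\End_V$ one obtains the deformation
complex of a $Q$-algebra. Thus each $P$-algebra $V$ gives a map
\[
H_Q(P)\longrightarrow H_Q(\End_V),
\]
and a class on the left is a universal formula for a derivation, a deformation
or an obstruction on the right. This is a principal reason to compute
$H_Q(P)$. However, a non-zero class is only a formula that is not the
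coboundary of another \emph{formula}. It might well be a coboundary on each
algebra, by a cochain that depends on a choice of basis, say. So it is not
clear that a non-vanishing theorem for operad cohomology says anything about
algebras.

The difficulty is familiar from the graph complex of Kontsevich \cite{Kon},
which is the deformation complex of a map out of $\Lie$. Willwacher \cite{Wil}
computed its cohomology in degree 0, and it took a separate geometric argument
of Dolgushev, Rogers and Willwacher \cite{DRW} to find algebras on which some
of these classes act non-trivially. In a neighbouring problem the answer is
negative: Vogel \cite{Vog} found non-zero Jacobi diagrams that vanish on all
semisimple Lie superalgebras.

We settle the question for the three classical operads $Q$, in all degrees and
for all targets $P$ of finite type. No class is lost (Theorem \ref{Tm:main}).
The same holds for formal deformations (Corollary \ref{Cr:formal}) and, under
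a non-degeneracy condition, for the maps themselves (Theorem \ref{Tm:maps}).
We assume no compatibility between the trivialisations on different algebras.
These facts do not follow from Koszul duality alone: for another Koszul operad
we give a non-zero class that vanishes on every algebra (Proposition
\ref{Pp:phantom}). We leave open whether the theorems hold for the Poisson
operads in place of $Q$.

The proof evaluates cochains on a universal Maurer-Cartan element. Such
elements underlie the theory of twisting (cf. Chuang and Lazarev \cite{CL},
and \cite{Wil}). For $Q=\Lie$ one would like to take the free $P$-algebra on
one Maurer-Cartan element, but a cochain has components in all arities and its
value on this element diverges. The series becomes finite if the element has
coefficients in a nilpotent algebra $R$ over the Koszul dual operad $Q^!$. To
recover a formula from the result we need a retraction of $Q^!\to\End_R$.
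Retractions of this kind, for the map $\Lie\to\Ass$, are the tool of Campos,
Petersen, Robert-Nicoud and Wierstra \cite{CPRW}. The main work is to find one
with $R$ nilpotent. In the commutative case no positively graded $R$ will do,
and we start instead from Gabber's non-reduced formally unramified algebra
\cite{MS}.

\subsection{Plan of the Paper}
Section 2 fixes notation for deformation complexes. Section 3 introduces split
algebras and shows that a nilpotent split $Q^!$-algebra yields a $P$-algebra
that sees the deformation complex up to a given arity. Section 4 contains the
commutative algebra needed to make split algebras nilpotent. Section 5 proves
the main theorems and gives examples and the counterexample.

\section{Operads and Deformation Complexes}
This section contains no new results. We refer to Van der Laan \cite{vdL} and
to Loday and Vallette \cite{LV} for details.

\subsection{The Total Space}
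The ground field $k$ has characteristic 0, and differentials have degree $+1$.
Operads are dg operads with $P(0)=0$; in particular $\End_V$ starts in arity
1. An operad is of \note{finite type} if each $P(j)$ is finite dimensional,
and \note{1-reduced} if $P(1)=k$. Tensor products of operads are taken
aritywise.

For an operad $E$ put $\Gg(E)=\prod_{j\geq1}E(j)_{S_j}$. This is a dg Lie
algebra for the graded commutator of $a\circ b=\sum_ia\circ_ib$ (Kapranov and
Manin \cite{KM}). We write $a_j$ for the component of $a$ in arity $j$, and
$\Gg_n(E)$ for the quotient by the arities $>n$.

Let $M$ be a dg $E$-algebra, let $y\in M$, and let $x\in M$ have degree 0.
Whenever the sums are finite, put
\[
a(x)=\sum_ja_j(x,\ldots,x),\qquad
a(x;y)=\sum_j\sum_{i=1}^ja_j(x,\ldots,\underset{i}{y},\ldots,x).
\]
Then
\begin{equation}\label{eq:rules}
(a\circ b)(x)=a(x;b(x)),\qquad d(a(x))=(da)(x)+(-1)^{|a|}a(x;dx).
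\end{equation}

\subsection{Operad Cohomology}
Let $Q$ be a Koszul operad in degree 0, generated by finitely many binary
operations. Let $O=Q^!$ be its Koszul dual and $Q_\infty$ its minimal model.
Thus $O=\Ass,\Lie,\Com$ for $Q=\Ass,\Com,\Lie$ respectively. The convolution
operad of the dual cooperad of $Q$ and an operad $P$ is $O\otimes\Sigma P$.
Here $\Sigma P$ is the operad whose algebras are the $P$-algebras with all
degrees lowered by one.

\begin{Cv}
The functor $\Sigma$ is an equivalence that takes endomorphism operads to
endomorphism operads. We omit it, and the shift of algebras, from the notation.
\end{Cv}

Put $L(P)=\Gg(O\otimes P)$ and $L_n(P)=\Gg_n(O\otimes P)$. Operad maps
$Q_\infty\to P$ correspond to elements $\phi\in L(P)$ of degree 1 with
$\phi_1=0$ and $d\phi+\phi\circ\phi=0$. Given $\phi$, we equip $L(P)$ with the
differential $D=d+[\phi,-]$. Its cohomology is the \note{operad cohomology}
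$H_Q(P)$.

A dg $P$-algebra $V$ is a map $\rho:P\to\End_V$. It induces a chain map
$\rho:L(P)\to L(\End_V)$. For the three classical operads the target is the
Hochschild, Harrison or Chevalley-Eilenberg complex, in arities $\geq1$, of
the $Q_\infty$-algebra $V$ with coefficients in itself.

The elements $\eta\in L(P)$ of degree 0 with $\eta_1=0$ form a pronilpotent
Lie algebra. Its group acts on maps by
\begin{equation}\label{eq:gauge}
e^\eta\cdot\phi=\phi-\frac{e^{\ad\eta}-1}{\ad\eta}\,(D\eta).
\end{equation}
We call maps in the same orbit \note{homotopic}. For $P=\End_V$ this means
that the two structures are related by an $\infty$-isomorphism whose linear
part is the identity (Dotsenko, Shadrin and Vallette \cite{DSV}).

\section{Split Algebras}
This section reduces our problem to a question on the operad $O$ in which
neither $P$ nor $\phi$ appears.

\subsection{Definitions}
\begin{Df}
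Let $R$ be a finite dimensional $O$-algebra in degree 0, with structure map
$\iota:O\to\End_R$. We call $R$ \note{$n$-split} if there are equivariant
linear maps $\tau:\End_R(j)\to O(j)$ for $j\leq n$ such that $\tau\iota=\id$
and
\begin{equation}\label{eq:split}
\tau(h\circ_i\iota o)=\tau(h)\circ_io,\qquad
\tau(\iota o\circ_ih)=o\circ_i\tau(h),
\end{equation}
whenever the composites have arity $\leq n$. We call $R$ \note{nilpotent} if
$\iota$ vanishes in all large arities.
\end{Df}
Since $O$ is generated by $O(2)$, it is enough to check (\ref{eq:split}) for
binary $o$.

\begin{Lm}\label{Lm:matrix}
The algebra $R$ of $N\times N$ matrices, with $N>n$, is $n$-split both as an
associative algebra and as a Lie algebra.
\end{Lm}
\begin{Pf}
The words $w=a_{\sigma1}\cdots a_{\sigma j}$, for $\sigma\in S_j$, form a
basis of $\Ass(j)$. Given $w$ and distinct indices $t_0,\ldots,t_j$, let
$a_{\sigma l}$ be the matrix unit $E_{t_{l-1}t_l}$. For $h\in\End_R(j)$ let
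$c_w(h)$ be the $(t_0,t_j)$ entry of $h(a_1,\ldots,a_j)$, averaged over all
choices of distinct indices. Put $\tau(h)=\sum_wc_w(h)w$. This is equivariant.

A product $a_pa_q$ of these matrix units vanishes unless $a_q$ directly
follows $a_p$ in $w$. In that case it is the matrix unit obtained by omitting
the common index. Omitting an index takes the uniform distribution on tuples
of distinct indices to the uniform distribution. This gives $\tau\iota=\id$
and the first equation in (\ref{eq:split}). The $(t_0,t_j)$ entry of
$a_p\,h(\ldots)$ vanishes unless $a_p$ is the first letter of $w$, and then it
is the $(t_1,t_j)$ entry of $h(\ldots)$. The same argument applies to
$h(\ldots)\,a_p$. This gives the second equation.

The Poincar\'e-Birkhoff-Witt projection of an enveloping algebra onto its Lie
algebra, along the other symmetric powers, is natural and commutes with the
adjoint action. On free Lie algebras it gives a retraction $p:\Ass\to\Lie$
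that commutes with composition with Lie operations on both sides (cf.
\cite{CPRW}). Hence $p\tau$ makes $R$ an $n$-split Lie algebra.
\end{Pf}

\begin{Df}
An \note{idempotent of order $m$} in a commutative algebra $R$ is a sequence
of symmetric tensors $\pi_j\in R^{\otimes j}$, $1\leq j\leq m$, such that
$\pi_1\neq0$ and multiplication of two factors takes $\pi_j$ to $\pi_{j-1}$.
\end{Df}
A non-zero idempotent $e$ gives the example $\pi_j=e^{\otimes j}$.

\begin{Lm}\label{Lm:idem}
A finite dimensional commutative algebra with an idempotent of order $n+1$ is
$n$-split.
\end{Lm}
\begin{Pf}
Choose a linear form $\lambda$ with $\lambda(\pi_1)=1$. Write
$\pi_{j+1}=\sum r_0\otimes\cdots\otimes r_j$ and put
\[
\tau(h)=\sum\lambda\big(r_0\,h(r_1,\ldots,r_j)\big)\in k=\Com(j).
\]
On the $j$-fold product this gives $\lambda(\pi_1)=1$. Composing $h$ with the
product, on either side, has the effect of multiplying two factors of
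$\pi_{j+2}$. This gives back $\pi_{j+1}$, so $\tau(h)$ does not change.
\end{Pf}

\subsection{The Universal Maurer-Cartan Element}
Fix a map $\phi:Q_\infty\to P$, an integer $n$, and a finite dimensional
nilpotent $O$-algebra $R$. Let
\[
V=\bigoplus_{j=1}^nP(j)\otimes_{S_j}(R^*)^{\otimes j}
\]
be the free $P$-algebra on the dual space $R^*$, modulo the arities $>n$. Let
$d$ be the differential that comes from $P$. Let
$x\in R\otimes R^*\subset R\otimes V$ be the identity matrix. The space
$R\otimes V$ is an algebra over $\End_R\otimes P$. Since
$\End_R(j)=R\otimes(R^*)^{\otimes j}$, evaluation is a linear isomorphism
\begin{equation}\label{eq:iso}
\Gg_n(\End_R\otimes P)\longrightarrow R\otimes V,\qquad a\longmapsto a(x).
\end{equation}

Operators on $V$ act on $R\otimes V$ through the second factor. For
$a\in\Gg_n(\End_R\otimes P)$ let $\pd_a$ be the derivation of $V$ with
$\pd_ax=a(x)$. Every derivation is of this form for a unique $a$. We have
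$\pd_a(b(x))=(-1)^{|a||b|}(b\circ a)(x)$, and therefore
\[
[\pd_a,\pd_b]=-\pd_{[a,b]},\qquad[d,\pd_a]=\pd_{da}.
\]
Write $\iota$ also for the induced map $L(P)\to\Gg_n(\End_R\otimes P)$, and
put $d_\phi=d-\pd_{\iota\phi}$. The equation $d\phi+\phi\circ\phi=0$ gives
$d_\phi^2=0$. Thus $V_\phi=(V,d_\phi)$ is a dg $P$-algebra, which is finite
dimensional if $P$ is of finite type. With $D=d+[\iota\phi,-]$ we have
\begin{equation}\label{eq:MC}
d_\phi x+\phi(x)=0,\qquad[d_\phi,\pd_a]=\pd_{Da}.
\end{equation}

\begin{Pp}\label{Pp:retract}
If $R$ is nilpotent and $n$-split, then the projection $L(P)\to L_n(P)$
factors as a composition of chain maps
\[
L(P)\overset{\rho}{\longrightarrow}L(\End_{V_\phi})\longrightarrow L_n(P).
\]
\end{Pp}
\begin{Pf}
The complex $R\otimes V_\phi$ is a dg algebra over $O\otimes\End_{V_\phi}$.
For $h\in L(\End_{V_\phi})$ the sum $h(x)$ is finite, because $R$ is
nilpotent. By (\ref{eq:rules}) and (\ref{eq:MC}),
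\begin{align*}
(Dh)(x)&=(dh)(x)+\phi(x;h(x))-(-1)^{|h|}h(x;\phi(x))\\
&=d_\phi(h(x))+\phi(x;h(x)).
\end{align*}
The same computation holds for $h\in\Gg_n(\End_R\otimes P)$, since
$R\otimes V_\phi$ is a dg algebra over $\End_R\otimes P$ as well. Hence
evaluation on $x$, followed by the inverse of (\ref{eq:iso}), is a chain map
\[
\mathrm{ev}:L(\End_{V_\phi})\longrightarrow\Gg_n(\End_R\otimes P),
\]
and $\mathrm{ev}\circ\rho=\iota$. The map
$\tau\otimes\id:\Gg_n(\End_R\otimes P)\to L_n(P)$ commutes with $d$, and by
(\ref{eq:split}) it takes the bracket with $\iota\phi$ to the bracket with
$\phi$. So it is a chain map, and its composition with $\iota$ is the
projection.
\end{Pf}

\begin{Rm}
A commutative algebra with a grading by positive weights is never 3-split.
Indeed, define $h(a,b)=\frac{\alpha-\beta}{\alpha+\beta}\,ab$ for $a,b$ of
weights $\alpha,\beta$. Then $h$ is antisymmetric, so $\tau(h)=0$. But
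$h(ab,c)+h(bc,a)+h(ca,b)=abc$, which would give $3\tau(h)=1$.
\end{Rm}

\section{Auxiliary Results}
The aim of this section is to construct nilpotent algebras with idempotents of
arbitrary order. Except for the algebras named $R$, the algebras in this
section are commutative and unital. We call $U$ \note{unramified} if its
module $\Omega_U$ of K\"ahler differentials over $k$ vanishes; no finiteness
is assumed. Equivalently, the kernel of the multiplication $U\otimes U\to U$
equals its own square. Two homomorphisms out of an unramified algebra that
agree modulo a nilpotent ideal are equal.

\subsection{Unramified Algebras}
We include a proof of Gabber's result, following the method of Mukhopadhyay
and Smith.

\begin{Pp}[Gabber, see \cite{MS}]\label{Pp:Gabber}
There is an unramified algebra $B=k\oplus\Gm$, where $\Gm$ is a non-zero ideal
all of whose elements are nilpotent.
\end{Pp}
\begin{Pf}
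Let $\lambda$ be the linear form on $k[x,y,z]$ with value 1 on
$x^4,y^4,z^4,xyz$ and value 0 on all other monomials. Let $F$ be the quotient
by the largest ideal in the kernel of $\lambda$. It is finite dimensional and
local, and in it $x^3=yz$, $y^3=xz$ and $z^3=xy$. The element
$f=xyz=x^4=y^4=z^4$ is non-zero and $f^2=0$. Moreover
\[
df=yz\,dx+xz\,dy+xy\,dz=x^3dx+y^3dy+z^3dz=\tfrac34\,df,
\]
so $df=0$.

Let $C$ be finite dimensional and local with residue field $k$, and let
$r\in C$ satisfy $r^t=0\neq r^{t-1}$ with $t\geq2$. In $F^{\otimes(t-1)}$ the
sum $f'$ of the $t-1$ copies of $f$ satisfies $f'^t=0\neq f'^{t-1}$ and
$df'=0$. The algebra $k[r]$ is self-injective, so its embedding $r\mapsto f'$
in $F^{\otimes(t-1)}$ splits as a map of modules. Hence $C$ embeds in
$C\otimes_{k[r]}F^{\otimes(t-1)}$. This algebra is again finite dimensional
and local with residue field $k$, and in it $dr=0$.

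Doing this for a basis of the maximal ideal, we embed $C$ in an algebra $C'$
of the same kind such that $\Omega_C\to\Omega_{C'}$ is zero. Let $B$ be the
union of $F\subset F'\subset F''\subset\cdots$.
\end{Pf}

The next two lemmas are elementary. The second is a form of the universal
first order thickening.

\begin{Lm}\label{Lm:glue}
Let $U$ be unramified and let $\Gi_1,\ldots,\Gi_r$ be ideals of an algebra
$T$. Homomorphisms $f_l:U\to T/\Gi_l$ that agree pairwise modulo
$\Gi_l+\Gi_{l'}$ come from a unique homomorphism $U\to T/\bigcap_l\Gi_l$.
\end{Lm}
\begin{Pf}
Uniqueness is clear. By induction we have $f:U\to T/\Gj$, where
$\Gj=\bigcap_{l<r}\Gi_l$. It agrees with $f_r$ modulo
$\bigcap_{l<r}(\Gi_l+\Gi_r)$. The $(r-1)$-th power of this ideal lies in
$\Gj+\Gi_r$, so $f$ and $f_r$ agree modulo $\Gj+\Gi_r$. They define a
homomorphism to the fibre product of $T/\Gj$ and $T/\Gi_r$ over
$T/(\Gj+\Gi_r)$, which is $T/(\Gj\cap\Gi_r)$.
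\end{Pf}

\begin{Lm}\label{Lm:thick}
Let $C\to U$ be a surjection with nilpotent kernel, with $U$ unramified. Then
$C$ has an unramified subalgebra that maps onto $U$.
\end{Lm}
\begin{Pf}
By induction on the order of nilpotence we may assume that the kernel has
square zero. Choose a surjection from a polynomial algebra $S$ onto $C$, and
let $\Gj$ be the kernel of $S\to U$. The map
$d:\Gj/\Gj^2\to\Omega_S/\Gj\Omega_S$ is a surjection onto a free $U$-module.
Let $\sigma$ be a section. Then $\theta(s)=s-\sigma(ds)$ is a homomorphism
$S\to S/\Gj^2$ that lifts $S\to U$. Its kernel contains $\Gj^2$ and the
preimage in $\Gj$ of the image of $\sigma$. So the differentials of elements
of $\ker\theta$ span $\Omega_S/\Gj\Omega_S$. For $S'=S/\ker\theta$ we find
$\Omega_{S'}=\Gj\Omega_{S'}=\Gj^2\Omega_{S'}=0$. The image of $S'$ in $C$ is
the required subalgebra.
\end{Pf}

\subsection{Invariants}
The invariants of a finite group in an unramified algebra need separate
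attention. The following lemma treats the locus where the action is free. Its
proof uses separability elements, as in the almost Galois theory of Faltings
(cf. Gabber and Ramero \cite{GR}).

\begin{Lm}\label{Lm:inv}
Let a finite group $G$ act on an unramified algebra $T$. Let $\Gp=\Gp^2$ be a
$G$-stable ideal that is contained in the ideal $(gt-t\mid t\in T)$ for each
$g\neq1$. Let $K=\Gp^G$ and let $C\subset T^G$ be a subalgebra containing $K$.
Then $dK=0$ in $\Omega_C$.
\end{Lm}
\begin{Pf}
Put $A=T^G$ and $\tr=\sum_gg$, so that $K=\tr(\Gp)$. We first show
\begin{equation}\label{eq:K}
K=K^2,\qquad K\,\Omega_A=0.
\end{equation}
Let $I_g$ be the kernel of $\mu_g:T\otimes T\to T$, where
$\mu_g(s\otimes t)=s\cdot gt$. Let $J\subset I_1$ be the ideal generated by
the elements $1\otimes a-a\otimes1$ with $a\in A$. Put
$\Ga=\prod_{g\neq1}I_g$. Since $gt\otimes1-1\otimes t\in I_g$, the hypotheses
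give $\mu_1(\Ga)\supset\Gp$. The linear map $\gamma(s\otimes t)=\tr(s)\tr(t)$
vanishes on $J$ and equals $\sum_g\tr\mu_g$. So $\gamma=\tr\mu_1$ on $\Ga$.
Applying this to $(\Gp\otimes\Gp)\Ga$, which $\mu_1$ maps onto $\Gp$, gives
$K=K^2$.

Let $\eps\in\Gp$, and choose $\sum_ix_i\otimes y_i\in\Ga$ with
$\sum_ix_iy_i=\eps$. Then $\eps t=\sum_ix_i\tr(y_it)$ for all $t\in T$. If
$z=\sum_ls_l\otimes t_l$ lies in every $I_g$, then modulo $J$
\[
(1\otimes\eps)z\equiv\sum_{i,l}s_l\tr(y_it_l)\otimes x_i
=\sum_{i,g}g(y_i)\mu_g(z)\otimes x_i=0.
\]
Thus $\Gb=(T\otimes\Gp)\Ga$ satisfies $\Gb I_1\subset J$. Since $I_1=I_1^2$ we
obtain
\[
\Gb^2J\subset\Gb^2I_1=\Gb^2I_1^2\subset J^2.
\]
The linear map $\beta:T\otimes T\to\Omega_A$ with
$\beta(s\otimes t)=\tr(s)\,d\tr(t)$ satisfies
\[
\beta\big((1\otimes a-a\otimes1)w\big)=\gamma(w)\,da
\qquad(a\in A,\ w\in T\otimes T).
\]
Taking $w\in J$ shows $\beta(J^2)=0$. Taking $w\in\Gb^2$ then shows
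$\tr(\mu_1w)\,da=0$. As $\mu_1(\Gb^2)=\Gp$, this proves (\ref{eq:K}).

Now make $M=\Hom_C(K,\Omega_C)$ an $A$-module by $(af)(x)=f(ax)$. For $y\in K$
define $\delta_y:A\to M$ by
\[
\delta_y(a)(x)=x\,d(ay)-(ax)\,dy.
\]
The Leibniz rule for $\delta_y$ reads
\[
x\,d(aby)=(ax)\,d(by)+(bx)\,d(ay)-(abx)\,dy.
\]
If $y=y_1y_2$ with $y_1,y_2\in K$, both sides equal
$(axy_1)\,d(by_2)+(bxy_2)\,d(ay_1)$. Since $K=K^2$, each $\delta_y$ is a
derivation. By (\ref{eq:K}) its values are killed by $K$; that is, they vanish
on $K^2=K$. For $a\in K$ this says $xy\,da=0$. So $K\,dK=0$, and
$dK=d(K^2)=0$.
\end{Pf}

\subsection{Idempotents of Finite Order}
Let $B=k\oplus\Gm$ be as in Proposition \ref{Pp:Gabber}. A surjection
$\{1,\ldots,m\}\to\{1,\ldots,j\}$ induces a homomorphism
$B^{\otimes m}\to B^{\otimes j}$ by multiplication over the fibres. The
algebra $U_m$ below consists of functions of $m$ points of
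$\mathrm{Spec}\,B$ that depend only on the underlying set of points.

\begin{Pp}\label{Pp:Ran}
For each $m\geq1$ there is an unramified subalgebra
$U_m\subset k\oplus\Gm^{\otimes m}$ of $B^{\otimes m}$ such that
\begin{enumerate}
\item for each $j\leq m$, all surjections induce the same map
$U_m\to B^{\otimes j}$;
\item the map $U_m\to B$ is surjective.
\end{enumerate}
\end{Pp}
\begin{Pf}
Take $U_1=B$. Suppose $U=U_{m-1}$ is given, and put $T=B^{\otimes m}$ and
$G=S_m$. The algebra $T$ is unramified. For $a\neq b$ let $I_{ab}\subset T$ be
the kernel of the multiplication of the factors $a$ and $b$. Let $M_a$ be the
ideal generated by $\Gm$ in the factor $a$. Each of these ideals equals its
square, because $\Omega_B=0$ and $\Gm/\Gm^2=\Omega_B\otimes_Bk=0$. Let $\Gj$
be their intersection and $\Gp$ their product. Then $\Gp=\Gp^2\subset\Gj$, and
a power of $\Gj$ lies in $\Gp$.

Map $U$ to $T/I_{ab}\cong B^{\otimes(m-1)}$ by the inclusion. The order of the
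factors does not matter, by property 1 with $j=m-1$. Map $U$ to $T/M_a$
through the augmentation $U\to k$. These maps agree pairwise. For two
different ideals $I_{ab}$ this is property 1 with $j=m-2$. In the other cases
it follows from $U\subset k\oplus\Gm^{\otimes(m-1)}$. By Lemma \ref{Lm:glue}
we get an embedding of $U$ in $T/\Gj$. By uniqueness its image lies in
$(T/\Gj)^G=T^G/\Gj^G$.

Let $C\subset T^G$ be the preimage of $U$, and put $K=\Gp^G$. The surjection
$C/K\to U$ has nilpotent kernel $\Gj^G/K$. By Lemma \ref{Lm:thick} there is a
subalgebra $U_m\subset C$ containing $K$ such that $U_m/K$ is unramified and
maps onto $U$. If $g\in G$ moves $a$ to $b\neq a$, then the ideal
$(gt-t\mid t\in T)$ contains $I_{ab}$, and hence $\Gp$. So Lemma \ref{Lm:inv}
gives $dK=0$ in $\Omega_{U_m}$. Then also $y\,du=d(yu)-u\,dy=0$ for $y\in K$
and $u\in U_m$. Therefore $\Omega_{U_m}=\Omega_{U_m/K}=0$.

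An element of $U_m$ is congruent to one and the same scalar modulo each $M_a$,
so it lies in $k\oplus\Gm^{\otimes m}$. It is symmetric, and all
multiplications of two factors take it to the same element of $U$. Both
properties now follow from those of $U$.
\end{Pf}

\begin{Tm}\label{Tm:idem}
For each $m$ there is a finite dimensional nilpotent commutative algebra with
an idempotent of order $m$.
\end{Tm}
\begin{Pf}
Choose $\pi_m\in U_m$ whose image in $B$ is a non-zero element of $\Gm$. Then
$\pi_m\in\Gm^{\otimes m}$, and its images $\pi_j\in\Gm^{\otimes j}$ form an
idempotent of order $m$. Write $\pi_m$ as a finite sum of decomposable tensors
in $\Gm^{\otimes m}$, and let $R\subset\Gm$ be the non-unital algebra
generated by their factors. Then $\pi_j\in R^{\otimes j}$ for all $j$. Being
generated by finitely many nilpotent elements, $R$ is finite dimensional and
nilpotent.
\end{Pf}

\begin{Cr}\label{Cr:split}
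For $O=\Ass$, $\Lie$ or $\Com$ and for each $n$ there is a nilpotent $n$-split
$O$-algebra.
\end{Cr}
\begin{Pf}
Theorem \ref{Tm:idem} and Lemma \ref{Lm:idem} give a nilpotent $n$-split
commutative algebra $R_2$. In the other two cases let $R_1$ be the algebra of
Lemma \ref{Lm:matrix}. Then $R=R_1\otimes R_2$ is a nilpotent algebra over
$O\otimes\Com=O$. Since $\End_R=\End_{R_1}\otimes\End_{R_2}$, the tensor
product of the two retractions makes $R$ $n$-split.
\end{Pf}

\section{Cohomology and Algebras}
This section combines Sections 3 and 4. We treat cohomology classes first,
then homotopy classes of maps, and we end with the limits of the result.

\subsection{Detecting Cohomology Classes}
\begin{Tm}\label{Tm:main}
Let $Q$ be $\Ass$, $\Com$ or $\Lie$, let $P$ be an operad of finite type, and
let $\phi:Q_\infty\to P$ be an operad map. There are finite dimensional dg
$P$-algebras $V_1,V_2,\ldots$ such that
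\[
H_Q(P)\longrightarrow\prod_nH_Q(\End_{V_n})
\]
is injective. More precisely, a class that is non-zero in the cohomology of
$L_n(P)$ is non-zero on $V_n$.
\end{Tm}
\begin{Pf}
Let $V_n$ be the algebra $V_\phi$ of Section 3, built from a nilpotent
$n$-split algebra (Corollary \ref{Cr:split}). Proposition \ref{Pp:retract}
gives the second statement.

Suppose that the cocycle $c\in L(P)$ is a coboundary on each $V_n$. Then the
solutions of $Db=c$ in $L_n(P)$ form a non-empty finite dimensional affine
space $X_n$. For fixed $n$ the images of the $X_m$ in $X_n$, for $m\geq n$,
form a descending chain of affine subspaces, which stabilises. Hence
$\varprojlim X_n$ is not empty, and $c$ is a coboundary in $L(P)$.
\end{Pf}

A \note{formal deformation} of $\phi$ is a Maurer-Cartan element
$\phi_t\in L(P)[[t]]$ that reduces to $\phi$ modulo $t$. It is \note{trivial}
if $\phi_t=e^\eta\cdot\phi$ for some $\eta\in tL(P)^0[[t]]$.

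\begin{Cr}\label{Cr:formal}
In the situation of Theorem \ref{Tm:main}, a formal deformation of $\phi$ is
trivial if and only if it induces a trivial deformation of the
$Q_\infty$-algebra $V$ for every finite dimensional dg $P$-algebra $V$.
\end{Cr}
\begin{Pf}
One implication is clear. Suppose that all induced deformations are trivial,
and that $\phi_t\equiv\phi+t^mc$ modulo $t^{m+1}$. Then $Dc=0$. If
$\rho\phi_t=e^\eta\cdot\rho\phi$, then (\ref{eq:gauge}) gives
$D\eta\equiv-t^m\rho c$ modulo $t^{m+1}$. So $c$ is a coboundary on each $V$,
and $c=Db$ by Theorem \ref{Tm:main}. Now $e^{t^mb}\cdot\phi_t\equiv\phi$
modulo $t^{m+1}$. Repeat this for $m=1,2,\ldots$; the product of the gauge
transformations converges $t$-adically.
\end{Pf}

\subsection{Detecting Operad Maps}
Call $\phi:Q_\infty\to P$ \note{faithful on binary operations} if the induced
map $Q(2)\to H(P(2))$ is injective. For $\Lie$ and $\Com$ this only says that
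the bracket or product is non-zero in cohomology.

\begin{Lm}\label{Lm:transport}
Let $\phi,\psi:Q_\infty\to\End_V$ be homotopic, let $R$ be a nilpotent
$O$-algebra, and let $R^2$ be the span of the products in $R$. If
$x\in(R\otimes V)^0$ satisfies $dx+\phi(x)=0$, then there is an
$x'\in x+R^2\otimes V$ of degree 0 with $dx'+\psi(x')=0$.
\end{Lm}
\begin{Pf}
Let $\psi=e^\eta\cdot\phi$ and $\phi_s=e^{s\eta}\cdot\phi$, so that
$\dot\phi_s=-d\eta-\phi_s\circ\eta+\eta\circ\phi_s$. Since $R$ is nilpotent
and $\eta_1=0$, the equation $\dot x_s=\eta(x_s)$ with $x_0=x$ has a
polynomial solution, and $x_s\in x+R^2\otimes V$. By (\ref{eq:rules}) the
element $\kappa_s=dx_s+\phi_s(x_s)$ satisfies
$\dot\kappa_s=\eta(x_s;\kappa_s)$. As $\kappa_0=0$, it vanishes identically.
Take $x'=x_1$.
\end{Pf}

\begin{Tm}\label{Tm:maps}
Let $Q$ be $\Ass$, $\Com$ or $\Lie$, and let $P$ be a 1-reduced operad of
finite type. Let $\phi,\psi:Q_\infty\to P$ be operad maps, with $\phi$
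faithful on binary operations. Then $\phi$ and $\psi$ are homotopic if and
only if $\rho\phi$ and $\rho\psi$ are homotopic for every finite dimensional
dg algebra $\rho:P\to\End_V$.
\end{Tm}
\begin{Pf}
The condition is clearly necessary. Assume that it holds. We show by induction
on $n$ that $\phi$ and $\psi$ are homotopic in $L_n(P)$.

For $n=2$ let $V$ be the free $P$-algebra on two generators modulo the arities
$>2$. Evaluation on the generators shows that $P(2)\to\End_V(2)$ is injective
in cohomology. By (\ref{eq:gauge}) the element $\rho(\psi_2-\phi_2)$ is
$d$-exact. Hence so is $\psi_2-\phi_2$, which is the claim.

Let $n\geq3$. After a homotopy we may assume that $\psi=\phi+c$ in $L_n(P)$,
with $c$ of arity $n$. Choose a nilpotent $n$-split algebra $R$ and form
$V_\phi$. By (\ref{eq:MC}) and Lemma \ref{Lm:transport} there is an
$x'\in x+R^2\otimes V$ with
\begin{equation}\label{eq:xprime}
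d_\phi x'+\psi(x')=0.
\end{equation}
Write $x'=y(x)$ by (\ref{eq:iso}). Since $P(1)=k$, the component $u=y_1$ is a
linear map $R\to R$, and $(u-\id)(R)\subset R^2$. In arity 2, equation
(\ref{eq:xprime}) reads
\[
dy_2-u\circ\iota\phi_2+\iota\phi_2\circ(u\otimes u)=0.
\]
So the equivariant map $\beta:O(2)\to\End_R(2)$ given by
$\beta(o)=\iota o\circ(u\otimes u)-u\circ\iota o$ satisfies
$(\beta\otimes\id)[\phi_2]=0$. Viewed as a map $O(2)^*\to H(P(2))$, the class
$[\phi_2]$ is injective by hypothesis. Hence $\beta=0$, and $u$ is an algebra
endomorphism. It is the identity on $R/R^2$ and $R$ is nilpotent, so $u$ is an
automorphism.

The element $x''=(u^{-1}\otimes\id)x'$ therefore satisfies (\ref{eq:xprime})
as well, and its part of arity 1 is $x$. Let $Y$ be the endomorphism of the
graded $P$-algebra $V$ with $Yx=x''$. It is unipotent, so $Y=\exp\pd_\xi$ for
some $\xi\in\Gg_n(\End_R\otimes P)$ of degree 0 with $\xi_1=0$. Equation
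(\ref{eq:xprime}) for $x''$ says that $Yd_\psi=d_\phi Y$ on generators, and
hence on $V$. We have $d_\psi=d_\phi-\pd_{\iota c}$, and $\pd_{\iota c}$
commutes with $\pd_\xi$ for reasons of arity. With $N=\ad\pd_\xi$ it follows
that $(e^N-1)d_\phi=\pd_{\iota c}$. Applying the operator $N/(e^N-1)$ gives
$Nd_\phi=\pd_{\iota c}$. By (\ref{eq:MC}) this means $D\xi=-\iota c$.

Put $\eta=(\tau\otimes\id)\xi$. Then $\eta_1=0$ and $D\eta=-c$ in $L_n(P)$.
Since $[\eta,c]=0$ in $L_n(P)$, formula (\ref{eq:gauge}) gives
$e^\eta\cdot\phi=\psi$ there. This completes the induction.

The homotopies from $\phi$ to $\psi$ in $L_n(P)$ thus form a non-empty set
$X_n$. It is a torsor under the stabiliser of $\phi$, which by
(\ref{eq:gauge}) is the exponential of a finite dimensional space $Z_n$ of
cocycles. For fixed $n$ the images of the $Z_m$ in $Z_n$ stabilise, and so do
the images of the $X_m$ in $X_n$. Hence $\varprojlim X_n$ is not empty.
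\end{Pf}

\subsection{Examples: Long Knots and Graphs}
\begin{Ex}
If $P$ is an operad with multiplication, then $H_\Ass(P)$ is its Hochschild
cohomology, computed in arities $\geq1$. Take for $P$ the homology of the
little $d$-discs operad, whose algebras are Poisson algebras with a bracket of
degree $1-d$. For $d\geq4$, Lambrechts, Turchin and Voli\'c \cite{LTV}
identify $H_\Ass(P)$, up to regrading, with the reduced homology of the space
of long knots in $\mathbb{R}^d$ modulo immersions. By Theorem \ref{Tm:main},
every non-zero class in this homology gives a non-zero class in the
associative deformation complex of a finite dimensional dg Poisson algebra.
\end{Ex}

\begin{Ex}
The full graph complex $\mathrm{fGC}_d$ is $L(P)$ for $Q=\Lie$ and $P$ a
suspension of the operad $\mathrm{Gra}_d$ of graphs \cite{Wil}. The
differential adds one edge. So a non-zero class stays non-zero if we divide
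$P$ by the graphs with more than $e$ edges, for $e$ large, and this quotient
is of finite type. Thus every non-zero graph cohomology class, in any degree
and for either parity of $d$, is non-zero in the Lie deformation complex of a
finite dimensional dg $\mathrm{Gra}_d$-algebra.
\end{Ex}

\subsection{Other Koszul Operads}
The proofs above apply to every $Q$ whose Koszul dual has an $n$-split algebra
for each $n$, since the proof of Corollary \ref{Cr:split} makes such an
algebra nilpotent. Some condition on $Q$ is necessary. The example below
splits off the products in an algebra, a device that Scheuneman \cite{Sch}
used for 3-step nilpotent Lie algebras.

\begin{Pp}\label{Pp:phantom}
There are a Koszul operad $Q$, a finite dimensional operad $P$, a map $Q\to P$
and a non-zero class in $H_Q(P)$ that vanishes on every dg $P$-algebra.
\end{Pp}
\begin{Pf}
Let $Q$ be generated by two binary operations $m,m'$ without symmetry, subject
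to
\[
m(m'(a,b),c)=m(a,m'(b,c)).
\]
The monomial on the left has no overlap with itself. So $Q$ is Koszul and
$Q^!$ vanishes in arities $>3$ (cf. \cite[Chapter 8]{LV}). Let $P$ be the free
operad on one binary operation $ab$ without symmetry, modulo the arities $>3$.
Send $m$ to 0 and $m'$ to $ab$. For any operad $E$ under $P$ we then have,
up to shifts of degree,
\[
L(E)=E(1)\oplus E(2)^{\oplus2}\oplus E(3).
\]
Up to sign, the part of $D$ from arity 2 to arity 3 sends $(h,h')$ to
\[
\delta h=h(ab,c)-h(a,bc).
\]
In $P(3)$ the image of $\delta$ is spanned by $(ab)c-a(bc)$ and $c(ab)-(bc)a$.
So the cocycle $z=(ab)c$ is non-zero in $H_Q(P)$.

Let $V$ be a dg $P$-algebra with cohomology $H$. Choose a graded linear
projection $p$ of $H$ onto the span of the products, and put $h(a,b)=p(a)b$.
Products of four elements vanish, so $\delta h=(ab)c$ on $H$. Since
$H(\End_V)=\End_H$, we can represent $h$ by a cycle $\tilde h\in\End_V(2)$,
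and then $\rho z-\delta\tilde h=dw$ for some $w\in\End_V(3)$. There are no
terms of higher arity, so both $\delta\tilde h$ and $dw$ are coboundaries in
$L(\End_V)$. Hence so is $\rho z$.
\end{Pf}

\begin{Rm}
For any $Q$ as in Section 2, the complex $L(P)$ is also the deformation
complex of a map $\Lie_\infty\to Q^!\otimes P$. By Theorem \ref{Tm:main}, if
$P$ is of finite type, all of $H_Q(P)$ is therefore detected by finite
dimensional algebras over $Q^!\otimes P$. This holds even where, as in
Proposition \ref{Pp:phantom}, the algebras over $P$ do not suffice.
\end{Rm}

\end{document}
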